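\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\de}{\delta}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The largest non-hitting indices in projective planes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
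The non-hitting index of a point set in $PG(2,q)$ is the number of lines disjoint from it. For odd $q$, its maximum over all $(q+1)$-sets is $\frac{q(q-1)}{2}$ and is attained by the conics. Li and Pott showed that every other $(q+1)$-set falls short of this value by at least about $\frac q3$, and asked for the exact gap. We prove that the gap is $\frac{q-3}{2}$ for every odd $q\ge5$. We classify the sets with the second largest index for $q\ge13$ and those with the third largest index for $q\ge17$, and show that neither threshold can be lowered. We then prove that any $(q+1)$-set whose index is within $q^{3/2}/25$ of the maximum arises from a conic by exchanging a few points, whose number is determined by the index. The exponent $3/2$ is best possible for square $q$. As an application of the method, we determine for every odd $q$ the largest non-hitting index of a $(q+2)$-set without internal nuclei, which answers the other half of the problem of Li and Pott.
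\end{abstract}

\section{Non-hitting index: one step below the conic}\label{sec-1}

This paper determines how many lines can miss a set of $q+1$ points in $PG(2,q)$ that is not a conic. Throughout, $q$ is an odd prime power, and conics are understood to be irreducible. We begin with the definitions and the classical facts that we need.

\begin{definition}
Let $D$ be a point set in $PG(2,q)$.
\begin{itemize}
\item[(1)] An \emph{$i$-secant} of $D$ is a line containing exactly $i$ points of $D$, and $u_i(D)$ is the number of $i$-secants. Following Li and Pott \cite{LP}, we call $u_0(D)$ the \emph{non-hitting index} of $D$.
\item[(2)] The set $D$ is an \emph{arc} if no three of its points are collinear. A point of $D$ is an \emph{internal nucleus} if it belongs to no collinear triple of $D$.
\item[(3)] The \emph{deficiency} of $D$ is $\de(D)=\sum_{i\ge3}\binom{i-1}{2}u_i(D)$.
\end{itemize}
\end{definition}

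\begin{remark}\label{rem-basic}
\quad
\begin{itemize}
\item[(1)] If $|D|=n$, then $\sum u_i=q^2+q+1$, $\sum iu_i=n(q+1)$ and $\sum\binom i2u_i=\binom n2$. It follows that
\begin{equation}\label{eqn-def}
u_0(D)=\frac{q(q-1)}{2}-\de(D)\qquad\mbox{if $n\in\{q+1,q+2\}$.}
\end{equation}
\item[(2)] There are no $(q+2)$-arcs. By theorems of Segre, every $(q+1)$-arc is a conic and every $q$-arc lies on a conic \cite[Theorems 8.14 and 10.28]{Hirs}.
\item[(3)] A point off a conic is \emph{external} if it lies on two tangents and $\frac{q-1}{2}$ secants of the conic. Otherwise it is \emph{internal}, and lies on no tangent and $\frac{q+1}{2}$ secants. A line disjoint from the conic contains $\frac{q+1}{2}$ external points \cite[Chapter 8]{Hirs}.
\end{itemize}
\end{remark}

In planes of even order, Li and Pott found the second and third largest non-hitting indices of $(q+1)$-sets and the sets attaining them \cite[Theorem 2.8]{LP}. In odd order they obtained the following bound.

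\begin{result}[{\cite[Theorem 2.9]{LP}}]\label{res-old}
If $q\ge9$ and $S$ is a $(q+1)$-set which is not an arc, then $u_0(S)\le\frac{q(q-1)}{2}-\lfloor\frac{q-1}{3}\rfloor$.
\end{result}

Their Open Problem 2 asks for the exact second largest value, and for an upper bound on the non-hitting index of $(q+2)$-sets without internal nuclei. The next statement summarizes Theorems~\ref{thm-main}, \ref{thm-stab} and \ref{thm-q+2}, which settle both questions for all odd $q$.

\begin{result}\label{res-new}
\quad
\begin{itemize}
\item[(1)] For $q\ge5$, the second and third largest non-hitting indices of $(q+1)$-sets are
$$
\frac{q(q-1)}{2}-\frac{q-3}{2}\qquad\mbox{and}\qquad\frac{q(q-1)}{2}-\frac{q-1}{2}.
$$
For $q\ge13$ and $q\ge17$ respectively, they are attained only by conics with one point exchanged.
\item[(2)] If a $(q+1)$-set $S$ has $\de(S)\le q^{3/2}/25$, then some conic contains all but exactly $\lceil2\de(S)/q\rceil$ points of $S$.
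\item[(3)] The largest non-hitting index of a $(q+2)$-set without internal nuclei is $\frac{q(q-1)}{2}-\frac{q+1}{2}$, except for $q=7$, where it is $18$.
\end{itemize}
\end{result}

The proof of Result~\ref{res-old} passes to an arc inside $S$. We work instead with the whole set, and replace Segre's algebraic envelope of an arc by a quotient of two forms. Section~\ref{sec-2} introduces this quotient and derives part (1). Sections~\ref{sec-3} and \ref{sec-4} treat parts (2) and (3). Section~\ref{sec-5} describes related work, the origin of the ideas used, and the questions that remain. The longer proofs are in Appendices~\ref{sec-A} and \ref{sec-B}.

\section{The second and third largest non-hitting indices}\label{sec-2}

The extremal sets are those of \cite[Example 2.3]{LP}.

\begin{example}\label{exam-types}
Let $q\ge5$, let $\cC$ be a conic, and let $S=(\cC\sm\{P\})\cup\{Q\}$ with $P\in\cC$ and $Q\notin\cC$. Then $\de(S)$ is the number of secants of $\cC$ through $Q$ that avoid $P$.
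\begin{itemize}
\item[(1)] If $Q$ is external and $PQ$ is a secant of $\cC$, then $\de(S)=\frac{q-3}{2}$.
\item[(2)] If $Q$ is internal, or $PQ$ is tangent to $\cC$, then $\de(S)=\frac{q-1}{2}$.
\end{itemize}
By Remark~\ref{rem-basic}(2), these are all the $(q+1)$-sets which contain a $q$-arc and are not arcs.
\end{example}

Let $D$ be a set of $n=q+2-t$ points, where $t\in\{0,1,2\}$. For $x\in D$, let $e(x)$ be the sum of $|\ell\cap D|-2$ over the lines $\ell$ through $x$ with $|\ell\cap D|\ge3$. Put
\begin{equation}\label{eqn-E}
\nu=n-2t,\qquad E=\sum_{x\in D}e(x)=\sum_{i\ge3}i(i-2)u_i(D)\le3\de(D).
\end{equation}
Here $E=3\de(D)$ if and only if no four points of $D$ are collinear. Note that $\nu=q-1$ for a $(q+1)$-set and $\nu=q+2$ for a $(q+2)$-set.

We now pass to the dual plane over $\Fb$, with coordinates $Z=(Z_1,Z_2,Z_3)$. Points defined over $\Fq$ are called rational. Fix a vector in $\Fq^3$ for each $x\in D$, and write $L_x$ both for the form $x\cdot Z$ and for the line it defines. Let $\cA$ be the union of these $n$ lines, and let $m(P)$ be the number of them through a point $P$. We call $P$ a \emph{node} if $m(P)=2$ and \emph{heavy} if $m(P)\ge3$. All such points are rational, and $e(x)$ is the sum of $m(P)-2$ over the heavy points of $L_x$.

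If $x\cdot Z=0$, then the cross product of $Z$ and $(Z_1^q,Z_2^q,Z_3^q)$ equals $\pi_x(Z)\,x$, where $\pi_x$ is a form of degree $q+1$ on $L_x$. Define
$$
R_x=\frac{\pi_x}{\prod_{y\in D\sm\{x\}}L_y}.
$$
This is a homogeneous rational function of degree $t$ on $L_x$. Its zeros correspond to the $1$-secants through $x$, and its poles are the heavy points of $L_x$ (Lemma~\ref{lem-local}).

\begin{definition}
An \emph{envelope} of $D$ is a triple $(F,G,B)$, where $B\subseteq D$ and $F,G$ are nonzero forms over $\Fb$ with $\deg F=\deg G+2t$, such that
$$
F=R_x^2\,G\quad\mbox{on $L_x$, for every $x\in D\sm B$.}
$$
The line $L_x$ is \emph{bad} if $x\in B$ and \emph{good} otherwise. We write $g=\deg G$ and $d=g+|B|$. The envelope is \emph{minimal} if $d$ is as small as possible and, subject to this, $g$ is as small as possible.
\end{definition}

The following two lemmas are proved in Appendix~\ref{sec-A}. The first bounds $E$ from below in terms of $d$, and the second describes the sets with small $d$.

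\begin{lemma}\label{lem-env}
The set $D$ has an envelope. In a minimal envelope, $F$ and $G$ are coprime, and the following hold.
\begin{itemize}
\item[(1)] $\binom{d+1}{2}\le2E$.
\item[(2)] If $x\notin B$, then $2e(x)\le g$, with equality if and only if $F$ and $G$ have no common zero on $L_x$. Moreover,
$$
\sum_{x\in D\sm B}\bigl(g-2e(x)\bigr)\le g(g+2t).
$$
\item[(3)] If $x\in B$, then $2e(x)\ge\nu-d$.
\item[(4)] $d(\nu-d)\le2E$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem-small}
Suppose that $t\le1$, $\nu\ge6$ and $D$ is not an arc. Then a minimal envelope has $d\ge3$. If $d=3$, then $D$ contains an $(n-1)$-arc or $3\de(D)\le n$.
\end{lemma}

Together they give the required bounds on the deficiency.

\begin{proposition}\label{prop-bound}
Suppose that $t\le1$ and $D$ is not an arc.
\begin{itemize}
\item[(1)] $\de(D)\ge\frac{\nu-3}{2}$.
\item[(2)] If $\nu\ge11$ and $D$ contains no $(n-1)$-arc, then a minimal envelope has $d\ge4$, and $\de(D)\ge\frac{2(\nu-4)}{3}$.
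\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $d\ge j$, where $j\le\nu$. We apply Lemma~\ref{lem-env}(4) if $d\le\nu-j$, and Lemma~\ref{lem-env}(1) otherwise. With \eqref{eqn-E}, this gives
\begin{equation}\label{eqn-min}
6\de(D)\ge2E\ge\min\left\{j(\nu-j),\binom{\nu-j+2}{2}\right\}.
\end{equation}

(1) This is trivial for $\nu\le5$. For $\nu\ge6$, Lemma~\ref{lem-small} allows $j=3$ in \eqref{eqn-min}. The minimum is $3(\nu-3)$, because $\binom{\nu-1}{2}-3(\nu-3)=\binom{\nu-4}{2}$.

(2) If $d=3$, then (1) and Lemma~\ref{lem-small} give $\frac{\nu-3}{2}\le\de(D)\le\frac{\nu+2t}{3}$, so $\nu\le9+4t$. Hence $t=1$, and since $\nu=q-1$ is even, $\nu=12$. But no integer lies between $\frac92$ and $\frac{14}{3}$. So we may take $j=4$ in \eqref{eqn-min}, and the minimum is $4(\nu-4)$ whenever $\nu\ge9$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm-main}
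Let $q\ge5$ be odd, and let $S$ be a $(q+1)$-set in $PG(2,q)$ which is not an arc. Then
$$
u_0(S)\le\frac{q(q-1)}{2}-\frac{q-3}{2},
$$
and this bound is attained for every such $q$. Moreover, the following hold.
\begin{itemize}
\item[(1)] For $q\ge13$, the sets attaining the bound are exactly those of Example~\ref{exam-types}(1).
\item[(2)] For $q\ge17$, the sets with $u_0(S)=\frac{q(q-1)}{2}-\frac{q-1}{2}$ are exactly those of Example~\ref{exam-types}(2).
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{prop-bound}(1) gives $\de(S)\ge\frac{q-4}{2}$, and so $\de(S)\ge\frac{q-3}{2}$ because $q$ is odd. The bound follows from \eqref{eqn-def}, and Example~\ref{exam-types}(1) attains it.

If $S$ is not as in Example~\ref{exam-types}, then it contains no $q$-arc. For $q\ge13$, Proposition~\ref{prop-bound}(2) then gives $\de(S)\ge\frac{2(q-5)}{3}$. This exceeds $\frac{q-3}{2}$, which proves (1). It also exceeds $\frac{q-1}{2}$ when $q>17$. The remaining case, $q=17$ and $\de(S)=8$, is excluded by Lemma~\ref{lem-17}.
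\end{proof}

The thresholds $13$ and $17$ cannot be lowered.

\begin{example}\label{exam-sporadic}
\quad
\begin{itemize}
\item[(1)] In $PG(2,11)$, let $S$ consist of the three quadrangles $(2,\pm1,\pm1)$, $(\pm1,2,\pm1)$ and $(\pm1,\pm1,2)$. The sides of the first are $Y=\pm Z$, $X=\pm2Y$ and $X=\pm2Z$, and they contain no further point of $S$. By symmetry, a collinear triple has one point in each quadrangle. The determinant of such a triple is an even integer of absolute value at most $16$, so it vanishes modulo $11$ only if it is $0$. This happens for exactly four triples, which lie on the lines $X\pm Y\pm Z=0$ and partition $S$. Thus $\de(S)=4=\frac{q-3}{2}$, but $S$ contains no $q$-arc.
\item[(2)] In the affine part of $PG(2,13)$, the points $(\pm1,\pm1)$, $(\pm3,\pm4)$ and $(\pm4,\pm3)$ form a $12$-arc $A$, see \cite{BL}. Exactly three $2$-secants of $A$ pass through $(4,4)$, with slopes $0,1,\infty$. Exactly three pass through $(-1,-3)$, with slopes $0,3,\infty$. The line joining these two points has slope $4$ and misses $A$. Adding both points to $A$ gives a $14$-set $S$ with $\de(S)=6=\frac{q-1}{2}$ which contains no $q$-arc.
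\end{itemize}
\end{example}

\section{The top of the non-hitting spectrum}\label{sec-3}

Theorem~\ref{thm-main} describes the first gap below $\frac{q(q-1)}{2}$. The same envelope controls a much longer range. The following theorem is proved in Appendix~\ref{sec-B}.

\begin{theorem}\label{thm-stab}
Let $q$ be odd, and let $S$ be a $(q+1)$-set in $PG(2,q)$ with $\de(S)\le q^{3/2}/25$. Put $k=\lceil2\de(S)/q\rceil$. Then there is a conic $\cC$ with $|S\sm\cC|=k$, and
$$
\frac{k(q-1)}{2}-k^2\le\de(S)\le\frac{kq}{2}.
$$
\end{theorem}

For large $q$, the highest non-hitting indices therefore fall into separate bands, one for each number of exchanged points. In particular, we obtain the next value after those of Theorem~\ref{thm-main}.

\begin{corollary}
For odd $q\ge625$, the fourth largest non-hitting index of a $(q+1)$-set is $\frac{q(q-1)}{2}-(q-5)$.
\end{corollary}
\begin{proof}
If $\frac{q-1}{2}<\de(S)\le q$, then Theorem~\ref{thm-stab} applies with $k=2$, so $\de(S)\ge q-5$. For equality, take a conic $\cC$ and two external points $Q_1,Q_2$ on a line disjoint from $\cC$. Choose distinct points $P_1,P_2\in\cC$, neither on a tangent through $Q_1$ or $Q_2$, such that $P_1P_2$ contains neither $Q_1$ nor $Q_2$. Replacing $P_1,P_2$ by $Q_1,Q_2$ gives deficiency $2(\frac{q-1}{2}-2)=q-5$.
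\end{proof}

\begin{remark}\label{rem-sharp}
The exponent $3/2$ is best possible when $q=r^2$ is a square. The set
$$
S=\{(x,x^{r+1},1)\mid x\in\Fq\}\cup\{(0,1,0)\}
$$
has $u_0(S)=\frac{r(r-1)(q+1)}{2}$ by \cite[Table 3.1]{LP}, so $\de(S)=\frac{r(r-1)^2}{2}<\frac12q^{3/2}$. All but two of its points lie on the $r-1$ lines $Y=cZ$ with $c\in\F_r^*$. Hence no conic contains more than $2\sqrt q$ points of $S$.
\end{remark}

\section{Application to $(q+2)$-sets without internal nuclei}\label{sec-4}

A $(q+2)$-set $T$ with an internal nucleus is dual to a Kakeya set. Blokhuis and Mazzocca \cite[Proposition 8]{BM} proved that such a set has $\de(T)\ge\frac{q-1}{2}$, with equality only for a conic together with an external point. The next theorem deals with all other $(q+2)$-sets.

\begin{theorem}\label{thm-q+2}
Let $q$ be odd. The maximum of $u_0(T)$ over the $(q+2)$-sets $T$ in $PG(2,q)$ without internal nuclei is
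$$
\begin{cases}
\frac{q(q-1)}{2}-\frac{q+1}{2}&\mbox{if $q\ne7$,}\\
18&\mbox{if $q=7$.}
\end{cases}
$$
For $q\ge13$, it is attained only by a conic together with an internal point.
\end{theorem}
\begin{proof}
A conic together with an internal point has deficiency $\frac{q+1}{2}$ and no internal nucleus. If an external point is added instead, then the points of contact of its two tangents are internal nuclei.

Let $T$ have no internal nucleus. If $q\ge9$ and $T$ contains no conic, then Proposition~\ref{prop-bound}(2) gives $\de(T)\ge\frac{2(q-2)}{3}$. This exceeds $\frac{q-1}{2}$, and for $q\ge13$ it exceeds $\frac{q+1}{2}$. So the theorem holds for $q\ge9$.

For $q\le7$, we use that $e(x)\ge1$ for all $x\in T$, so that $\de(T)\ge\lceil\frac{q+2}{3}\rceil$ by \eqref{eqn-E}. This equals $\frac{q+1}{2}$ for $q\in\{3,5\}$, and equals $3$ for $q=7$. In $PG(2,7)$, take the nine points $(0,1,a)$, $(b,0,1)$, $(1,c,0)$ with $a,b,c\in\{1,2,4\}$, a seminuclear set in the sense of \cite{Blo}. A triple with one point of each kind has determinant $1+abc$, which is nonzero because $-1$ is a nonsquare. The only collinear triples thus lie on the three coordinate lines. This set has no internal nucleus, and its non-hitting index is $21-3=18$.
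\end{proof}

\section{Related work and remaining problems}\label{sec-5}

Blokhuis and Bruen \cite{BB} proved $\de(T)\ge\frac{q+2}{3}$ for $(q+2)$-sets with $q\ge7$. Ball and Csajb\'ok \cite{BC} showed that a $(q+2)$-set has at least $2q-c$ odd secants for some constant $c$, which implies the bound in Theorem~\ref{thm-q+2} up to an additive constant. For $(q+1)$-sets, Li and Pott found the second largest index for $q\le7$. They also proved $\de(S)\ge\frac{q-1}{2}$ under the extra hypothesis that some point outside $S$ lies only on $1$-secants \cite[Proposition 2.10]{LP}. Huczynska, Klawuhn and Paterson \cite{HKP} later determined further values at the lower end of the spectrum. We know of no earlier improvement of Result~\ref{res-old}.

Our method builds on several known ideas. The sign relation in Lemma~\ref{lem-local}(1) is Segre's lemma of tangents. Squaring it to obtain an envelope of an arc, and applying the Hasse--Weil bound to that envelope, is also due to Segre \cite{Seg}; see \cite{BL} for a coordinate-free account. Versions of the lemma for sets with longer secants appear in \cite{BSW,BM,BC}. In particular, $R_x$ is, up to a scalar, the quotient of the tangent and secant polynomials of \cite{BC}. The main new step is Lemma~\ref{lem-env}. Its last inequality is analogous to the lower bound of du Plessis and Wall \cite{dPW} on the Tjurina number of a plane curve. Theorem~\ref{thm-stab} can be compared with the stability theorem of Weiner and Sz\H{o}nyi \cite{WS} in planes of even order.

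We leave two questions unanswered.

\medskip
\noindent{\bf Open Problem 1:} List the extremal sets for the finitely many $q$ below the thresholds in Theorems~\ref{thm-main} and \ref{thm-q+2}.

\medskip
\noindent{\bf Open Problem 2:} Find the best constant in Theorem~\ref{thm-stab} for large square $q$. By Remark~\ref{rem-sharp}, it lies between $\frac1{25}$ and $\frac12$.

\section*{Appendix}
\appendix

\section{Proofs of the lemmas in Section~\ref{sec-2}}\label{sec-A}

We write $\cO_P$ for the local ring of the dual plane at $P$, and $I_P$ for intersection multiplicity. In local arguments, homogeneous functions are dehomogenized by a linear form that does not vanish at $P$. For a form $G$, we denote by $G^*$ the product of its distinct irreducible factors. Recall that a reduced plane curve of degree $b$ has at most $\binom b2$ singular points.

\begin{lemma}\label{lem-local}
The function $R_x$ has order $2-m(P)$ at each rational point $P\in L_x$, and has no other zeros or poles. Moreover, the following hold for $P\in\cA$.
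\begin{itemize}
\item[(1)] If $P$ is a node on $L_x$ and $L_y$, then $R_x(P)=-R_y(P)\ne0$.
\item[(2)] There is $\rho\in\cO_P$ whose restriction to each $L_x$ through $P$ is $R_x^2$ if $m(P)\le2$, and $R_x^{-2}$ if $m(P)\ge3$.
\item[(3)] Let $m(P)=3$. Let $F,M,N$ be forms such that $P$ is a smooth point of $M=0$, $N(P)\ne0$, and $F=R_x^2M^2N$ on each of the three lines $L_x$ through $P$. Then $3\mid q$, and the three values $(MR_x)(P)$ are equal.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be rational, represented by a vector over $\Fq$, and put $m=m(P)$. For each $L_x$ through $P$, choose $v_x\in\Fq^3$ with $P\times v_x=x$. Then $P$ and $v_x$ span $L_x$, and $\pi_x(aP+bv_x)=ab^q-a^qb$. So the zeros of $\pi_x$ are the rational points of $L_x$, and they are simple. This gives the first assertion.

Write $[y,x]=\det(P,v_y,v_x)$, so that $L_y(P+bv_x)=b\,[y,x]$ whenever $P\in L_y$. Let $U$ be the product of the forms $L_y$ that do not vanish at $P$. Then
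\begin{equation}\label{eqn-exp}
R_x(P+bv_x)=-\frac{b^{2-m}\,(1+O(b))}{U(P)\prod_{y}[y,x]},
\end{equation}
where the product is over the other lines $L_y$ through $P$.

(1) This follows from \eqref{eqn-exp}, since $[y,x]=-[x,y]$.

(2) The case $m(P)=1$ is clear. At a node, $R_x^2$ and $R_y^2$ are regular and agree at $P$ by (1), so they have a common extension. Now let $m\ge3$. For each $L_x$ through $P$, let $h_x$ be the product of the other $m-1$ lines through $P$. On $L_x$, the function $R_x^{-2}$ has order $2m-4\ge m-1$. It is therefore the restriction of $a_xh_x$ for some $a_x\in\cO_P$. Take $\rho=\sum a_xh_x$.

(3) Let $L_x,L_y,L_z$ be the lines through $P$, and let $\lambda$ be the differential of $M$ at $P$. This is a nonzero linear form with $\lambda(P)=0$. By \eqref{eqn-exp}, the three values are, up to a common nonzero factor,
$$
[y,z]\,\lambda(v_x),\qquad[z,x]\,\lambda(v_y),\qquad[x,y]\,\lambda(v_z).
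$$
They are not all zero, since $P,v_x,v_y$ are linearly independent. Their sum is zero, since
$$
[y,z]\,v_x+[z,x]\,v_y+[x,y]\,v_z=\det(v_x,v_y,v_z)\,P.
$$
On the other hand, each of the values $(MR_x)(P)$ has square $F(P)/N(P)$. A relation $\pm1\pm1\pm1=0$ forces the signs to agree and the characteristic to be $3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-env}]
At a heavy point $P$ with $m(P)=m$, let $h$ be the product of the lines of $\cA$ through $P$, and take $\rho$ as in Lemma~\ref{lem-local}(2). The ideal $(\rho,h)$ has codimension $I_P(\rho,h)=m(2m-4)$ in $\cO_P$. These codimensions add up to $2E$. So if $\binom{j+2}{2}>2E$, then some nonzero form $G$ of degree $j$ lies in all these ideals.

For this $G$, the functions $R_x^2G$ are, near every point of $\cA$, the restrictions of a single regular function. At heavy points this follows from the choice of $G$, and elsewhere from Lemma~\ref{lem-local}(2). They thus define a section of $\cO_{\cA}(j+2t)$. Line bundles on the projective plane have vanishing $H^1$, so this section is the restriction of a form $F$. If $F=0$, then $G$ vanishes on $\cA$, and we take $F=Z_1^{2t}G$ instead. Hence $(F,G,\emptyset)$ is an envelope. This proves existence. It also proves (1), since otherwise we could take $j=d-1$.

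Now let $(F,G,B)$ be minimal, and suppose that $F$ and $G$ have a common irreducible factor. If it is not a good line, then cancelling it lowers $d$. If it is a good line $L_x$, then cancelling it and moving $x$ to $B$ keeps $d$ and lowers $g$. Hence $F$ and $G$ are coprime. In particular, neither vanishes identically on a good line.

For $P\in\cA$, let $h_P$ be the product of the good lines through $P$. By Lemma~\ref{lem-local}(2),
\begin{equation}\label{eqn-cong}
F-\rho G\in h_P\cO_P\quad\mbox{if $m(P)\le2$},\qquad\quad
\rho F-G\in h_P\cO_P\quad\mbox{if $m(P)\ge3$}.
\end{equation}

(2) For a point $P$ on a good line $L_x$, let $w_x(P)$ be the smaller of the orders of $F|_{L_x}$ and $G|_{L_x}$ at $P$. The poles of $F/G=R_x^2$ on $L_x$ have total order $2e(x)$. Therefore $\sum_Pw_x(P)=g-2e(x)$, which gives the first assertion.

If $m(P)\le2$, then $w_x(P)$ is the order of $G|_{L_x}$, and \eqref{eqn-cong} gives
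$$
I_P(F,G)\ge I_P(h_P,G)=\sum_xw_x(P),
$$
where the sum is over the good lines through $P$. If $m(P)\ge3$, then the same argument applies with $F$ and $G$ exchanged. We sum over $P$ and apply B\'ezout's theorem.

(3) Let $x\in B$. The function $F-R_x^2G$ on $L_x$ is not identically zero, since otherwise $x$ could be removed from $B$. Its orders at the points of $L_x$ thus add up to its degree $g+2t$. Suppose that $m'$ good lines pass through $P\in L_x$. If $m(P)\le2$, then the order at $P$ is at least $m'$ by \eqref{eqn-cong}. If $P$ is heavy, then the function equals $R_x^2(\rho F-G)$, so the order is at least $m'-2(m(P)-2)$. Each good line meets $L_x$ once, so
$$
g+2t\ge n-|B|-2e(x),
$$
which is the claim.

(4) By (2), $\sum_{x\notin B}2e(x)\ge g(n-|B|-g-2t)=g(\nu-d)$. By (3), $\sum_{x\in B}2e(x)\ge|B|(\nu-d)$. Adding these gives (4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-small}]
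Assume that $d\le3$. Suppose first that some heavy point lies on no good line. Then $|B|=3$ and $g=0$, so the good lines contain no heavy points by Lemma~\ref{lem-env}(2). Hence there is just one heavy point, and $e(x)=1$ for $x\in B$. This contradicts Lemma~\ref{lem-env}(3), as $\nu\ge6$.

So every heavy point lies on a good line. Lemma~\ref{lem-env}(2) now shows that $g\ge2$, and that $e(x)\le1$ for every good line $L_x$. Thus $|B|\le1$, and every heavy point $P$ has $m(P)=3$. The form $G$ vanishes to order at least $2$ at $P$ along two different good lines, so $P$ is a singular point of $G=0$.

If $B=\{Q\}$, then $g=2$ and $d=3$, and $e(Q)\ge2$ by Lemma~\ref{lem-env}(3). The quadratic form $G$ then has two singular points on $L_Q$, so it is a scalar multiple of $L_Q^2$. All heavy points therefore lie on $L_Q$, and $D\sm\{Q\}$ is an arc. If $B=\emptyset$, then $3\de(D)=E\le n$.

It remains to exclude the case $B=\emptyset$, $d=g=2$. Here $6\de(D)\ge2(\nu-2)\ge8$ by Lemma~\ref{lem-env}(4), so there are two heavy points $P_1,P_2$. Hence $G=M^2$ for a linear form $M$ vanishing at all heavy points. The line $M$ does not belong to $\cA$, because $e(x)\le1$ for all $x$. So $f_x=MR_x$ is a nonzero form of degree $t+1\le2$ on $L_x$, with $f_x^2=F$. By Lemma~\ref{lem-local}(3), the three values of $f_x$ at $P_1$ agree, and so do the three values at $P_2$.

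Choose coordinates with $M=Z_3$, $P_1=(1,0,0)$ and $P_2=(0,1,0)$, and write affine points as $(u,v,1)$. The lines of $\cA$ through $P_2$ are $u=a_i$, and those through $P_1$ are $v=b_j$, where $1\le i,j\le3$. Let $\phi_i(v)$ be the function $f_x$ on $u=a_i$, and let $\psi_j(u)$ be the function $-f_x$ on $v=b_j$. The nine points $(a_i,b_j)$ are nodes, so $\phi_i(b_j)=\psi_j(a_i)$ by Lemma~\ref{lem-local}(1).

Let $W(u,v)$ be the polynomial of degree at most $2$ in each variable that takes these nine values. Then $W(a_i,v)=\phi_i(v)$ and $W(u,b_j)=\psi_j(u)$. The coefficient of $v^{t+1}$ in $\phi_i$ is the value of $f_x$ at $P_2$, which does not depend on $i$. Consequently, the coefficient of $v^{t+1}$ in $W$ is constant, and no higher power of $v$ occurs. The same holds for $u$. As $t\le1$, it follows that $W$ has total degree at most $t+1$. Now $F-W^2$ has degree at most $4$ and vanishes on six lines, so $F=W^2$.

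Since $\nu\ge6$ and $q$ is odd, we have $n\ge7$. On a seventh line $L_z$ of $\cA$, either $f_z=W$ or $f_z=-W$. This line meets $u=a_1$ and $v=b_1$ in affine points, which are nodes. By Lemma~\ref{lem-local}(1), we have $f_z=-W\ne0$ at the first and $f_z=W\ne0$ at the second. This is a contradiction.
\end{proof}

The last lemma of this appendix handles the boundary case of Theorem~\ref{thm-main}(2).

\begin{lemma}\label{lem-17}
Every $18$-set $S$ in $PG(2,17)$ with $\de(S)=8$ contains a $17$-arc.
\end{lemma}
\begin{proof}
Suppose not, and take a minimal envelope. We have $\nu=16$ and $2E\le48$, and $d\ge4$ by Proposition~\ref{prop-bound}(2). Lemma~\ref{lem-env}(1),(4) force $d=4$ and $E=24$. So there are exactly eight heavy points, each on three lines.

Suppose that $Q\in B$. Then $e(Q)\ge6$ by Lemma~\ref{lem-env}(3), so the set $S\sm\{Q\}$ has $t=2$, $\nu=13$ and $E\le6$. By Lemma~\ref{lem-env}(1),(4), its minimal envelope has $d\le1$. This envelope has at most one bad line, and by Lemma~\ref{lem-env}(2) its good lines contain no heavy point. Hence $S\sm\{Q\}$ is an arc, contrary to assumption.

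Thus $B=\emptyset$, and $G$ is a quartic which is singular at all eight heavy points. If $M^3\mid G$ for a linear form $M$, then these points all lie on $M$. Since $e(x)\le2$ for all $x$, the line $M$ is not in $\cA$. Then $\cA$ has at least $24$ lines, which is false. So every factor of $G$ has multiplicity at most $2$. As $G^*$ has at most six singular points, some heavy point $P$ is a smooth point of $G^*$. Then $G=M^2N$, where $P$ is a smooth point of $M$ and $N(P)\ne0$. Lemma~\ref{lem-local}(3) gives $3\mid17$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-stab}}\label{sec-B}

Write $\de=\de(S)$. If $\de=0$, then $S$ is a conic. Otherwise, Proposition~\ref{prop-bound}(1) gives $\max\{1,\frac{q-3}{2}\}\le\de\le q^{3/2}/25$, which forces $q>100$. In Steps 1--3 we find a conic $\cC$ with
\begin{equation}\label{eqn-close}
|S\sm\cC|<\frac q5.
\end{equation}
This is immediate if $S$ contains a $q$-arc. So for these steps we may assume, by Proposition~\ref{prop-bound}(2), that a minimal envelope $(F,G,B)$ has $d\ge4$.

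Lemma~\ref{lem-env}(1) gives $d^2<12\de<q^2/16$, so $d<q/4$. Lemma~\ref{lem-env}(4) gives $d(q-1-d)\le\frac{6}{25}q^{3/2}$. The left side increases with $d$ on $[0,q/4]$, and for $q>100$ it exceeds the right side at $d=\sqrt q/4$. Hence
\begin{equation}\label{eqn-d}
4\le d<\frac{\sqrt q}{4},\qquad q>256.
\end{equation}

Call a good line \emph{free} if it contains no common zero of $F$ and $G$. By Lemma~\ref{lem-env}(2), at most $|B|+g(g+2)\le d(d+2)$ lines of $\cA$ are not free. Lemma~\ref{lem-local} gives two facts about a point $P$ on a free line.
\begin{itemize}
\item[(a)] If $G(P)=0$, then $P$ is heavy, and $G$ has order exactly $2m(P)-4$ at $P$ along every good line through $P$.
\item[(b)] If $F(P)=0$, then $P$ is rational, $m(P)=1$, and $F$ has order exactly $2$ at $P$ along the free line.
\end{itemize}

\noindent{\bf Step 1: $G$ is a square.}
We may assume that $g>0$. Let $\mu(P)$ be the multiplicity of $G$ at $P$. A general linear combination of the partial derivatives of $G^*$ is coprime to $G$ and vanishes at the singular points of $G^*$. By B\'ezout's theorem, the sum of $\mu(P)$ over these points is at most $g(g-1)$.

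Let $P$ be a singular point of $G^*$ on a free line. If more than $\mu(P)$ good lines pass through $P$, then one of them is not in the tangent cone of $G$. In that case (a) gives $\mu(P)=2m(P)-4\ge m(P)-1$. So in any case at most $\mu(P)+1\le2\mu(P)$ good lines pass through $P$. It follows that at most $2g(g-1)$ free lines contain a singular point of $G^*$.

A heavy point on only one good line lies on two bad lines, so there are at most $\binom{|B|}{2}$ such points. By \eqref{eqn-d},
$$
d(d+2)+2g(g-1)+\binom{|B|}{2}\le4d^2<\frac q4.
$$
We can therefore choose a free line $L$ which contains no singular point of $G^*$, and on which every heavy point lies on a second good line.

Let $\Gamma$ be an irreducible factor of $G$, and let $P\in\Gamma\cap L$. By (a), $P$ is heavy. It is a smooth point of $G^*$, so one of the good lines through $P$ is transversal to $\Gamma$. By (a) again, $\Gamma$ occurs in $G$ with the even multiplicity $2m(P)-4$.

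\medskip
\noindent{\bf Step 2: $F$ is not a square.}
Otherwise $F/G=\Psi^2$ for a rational function $\Psi$. On each free line $L_x$ we then have $R_x=\Psi$ or $R_x=-\Psi$. If two free lines meet in a node, then neither $F$ nor $G$ vanishes there, so by Lemma~\ref{lem-local}(1) the two lines have opposite signs. A free line $L_x$ meets at most $2e(x)\le g$ other lines of $\cA$ in heavy points. Hence each sign occurs on at most $g+1$ free lines. This is impossible, as there are more than $3q/4$ free lines.

\medskip
\noindent{\bf Step 3: finding the conic.}
By Step 2, $F$ has an irreducible factor $\Gamma$ of odd multiplicity. Its degree $b$ is at most $d+2$. Let $N$ be the number of free lines containing no singular point of $F^*$. By (b), each singular point of $F^*$ lies on at most one free line. So \eqref{eqn-d} gives
$$
N\ge q+1-d(d+2)-\binom{d+2}{2}=q-\frac32d^2-\frac72d\ge q-\frac{19}{8}d^2>0.85q.
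$$
Let $L$ be one of these $N$ lines, and let $P\in\Gamma\cap L$. By (b), the product of $I_P(\Gamma,L)$ and the multiplicity of $\Gamma$ in $F$ is $2$. That multiplicity is odd, so $I_P(\Gamma,L)=2$. Thus $b$ is even, and $L$ is tangent to $\Gamma$ at $b/2$ smooth rational points, none of which lies on another line of $\cA$.

The curve $\Gamma$ therefore has at least $Nb/2>b^2$ smooth rational points. By B\'ezout's theorem it coincides with its Frobenius conjugate, so it is defined over $\Fq$. By the Hasse--Weil bound, an absolutely irreducible plane curve of degree $b$ over $\Fq$ has at most $q+1+(b-1)(b-2)\sqrt q$ smooth rational points. Hence
$$
0.425q<\frac N2\le\frac{q+1}{b}+\frac{(b-1)(b-2)}{b}\sqrt q.
$$
If $b=4$, then the right side is $\frac{q+1}{4}+\frac32\sqrt q<0.35q$. If $b\ge6$, then it is at most $\frac{q+1}{6}+d\sqrt q<0.42q$. So $b=2$. Since $q$ is odd, the rational tangents of $\Gamma$ correspond to the points of a conic $\cC$ in the original plane. This conic contains at least $N$ points of $S$, which proves \eqref{eqn-close}.

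\medskip
\noindent{\bf Step 4: counting the exchanged points.}
Put $A=S\cap\cC$ and $k=|S\sm\cC|=|\cC\sm S|$. Let $\sigma$ be the number of incidences between points of $S\sm\cC$ and $2$-secants of $A$. Each such point lies on at least $\frac{q-1}{2}-k$ of these lines, by Remark~\ref{rem-basic}(3), and on at most $\frac{q+1-k}{2}$ of them.

A line with $j$ points of $S\sm\cC$ contributes $j+\binom j2$ to $\de$ if it is a $2$-secant of $A$, and at most $\binom j2$ otherwise. Therefore
$$
k\left(\frac{q-1}{2}-k\right)\le\sigma\le\de\le\sigma+\binom k2\le\frac{kq}{2}.
$$
As $k<q/5$, the lower bound gives $k\le4\de/q\le\frac{4}{25}\sqrt q$, so $k(2k+1)<q$. The displayed inequalities now yield $k-1<2\de/q\le k$. Thus $k=\lceil2\de/q\rceil$, and the theorem follows. \qed

\end{document}
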